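\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{fact}[definition]{Fact}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Prc}[1]{\mathbf{Pr}\left(#1\right)}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\SW}{\mathcal{SW}(n,\alpha)}

\title{A Short Analysis of Bond Percolation in\\ Power-Law Small-World Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{full-bond percolation}, each edge of a graph survives independently
with probability $p$. Becchetti, Clementi, Pasquale, Trevisan and Ziccardi
studied this process on an $n$-node cycle with added random edges, an edge of
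length $d$ having probability proportional to $d^{-\alpha}$. They showed that
the surviving graph behaves as follows, with high probability.
\begin{itemize}
\item For $\alpha<1$ and $p$ a large enough constant below $1$, it has a
subgraph of linear size and logarithmic diameter.
\item For $1<\alpha<2$ and $p$ a large enough constant below $1$, it has a
subgraph of linear size and polylogarithmic diameter.
\item For $\alpha>2$ and any $p<1$, its components have $\bigO(\log n)$ nodes.
\end{itemize}
We give short, self-contained proofs of all three results. In the central case
$1<\alpha<2$, we count the nodes that must be deleted from an interval to make
its diameter small. This count is nearly subadditive, so one linear recursion
for its expectation replaces the usual analysis of good and bad intervals. The
argument also improves the diameter bound to $\bigO(\log^{\Delta}n)$, where
$\Delta=1/\log_2(2/\alpha)$.
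\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and let $p\in(0,1)$. The \emph{percolation graph}
$G_p$ has node set $V$ and retains each edge of $G$ with probability $p$, all
choices being independent. It describes a network whose links fail at random.
It also describes the Reed--Frost epidemic on $G$: the nodes infected at time
$t$ are distributed as the nodes at distance $t$ from the sources in
$G_p$~\cite{KKT}. A large subgraph of $G_p$ with small diameter thus allows a
large and fast outbreak, whereas small components rule one out.

Becchetti, Clementi, Pasquale, Trevisan and Ziccardi~\cite{BCPTZ} examined
these two possibilities in the following model.

\begin{definition}[Power-law small-world graphs]\label{def:sw}
Let $\alpha>0$ and $n\ge4$. Arrange $V=\{0,\dots,n-1\}$ on a cycle, whose edges
are the \emph{ring-edges} and whose graph metric $d(\cdot,\cdot)$ is the
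\emph{ring-distance}. A graph with distribution $\SW$ consists of this cycle
and of random \emph{bridges}. Each pair $u,v$ with $d(u,v)\ge2$ forms a bridge,
independently, with probability
\[
\frac{1}{C\,d(u,v)^{\alpha}},\qquad\text{where}\quad
C=2\sum_{x=2}^{\lfloor n/2\rfloor}x^{-\alpha}.
\]
\end{definition}

Percolation acts on ring-edges as well as on bridges, so paths cannot rely on
the cycle. The analysis in~\cite{BCPTZ} identifies three regimes, separated by
$\alpha=1$ and $\alpha=2$, the middle one being its main subject. Our purpose
is to prove the same three theorems more simply.

Section~\ref{sec:contribution} states the theorems and explains where the
proofs become simpler. Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:prelim} collects the tools.
Sections~\ref{sec:large}, \ref{sec:middle} and~\ref{sec:small} treat one regime
each and can be read in any order.

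\section{Our Contribution}\label{sec:contribution}

Throughout, $G$ has distribution $\SW$, and probabilities refer to the joint
choice of $G$ and $G_p$. An event holds \emph{with high probability} (w.h.p.)
if, for some constant $\gamma>0$ and all large $n$, it fails with probability
at most $n^{-\gamma}$. Constants may depend on $\alpha$, $p$ and the parameters
$\eps,\beta$ below, but on nothing else. Logarithms are natural unless a base
is shown.

\subsection*{Our results}

The next three statements imply Theorems~2.1, 2.2 and~2.3 of~\cite{BCPTZ},
respectively.

\begin{theorem}[Case $\alpha>2$]\label{thm:large}
Fix $\alpha>2$ and $p\in(0,1)$.
\begin{enumerate}
\item W.h.p., every component of $G_p$ has $\bigO(\log n)$ nodes.
\item For every node $v$ and every large enough integer $\ell$, the component
of $v$ lies within ring-distance $\ell^2$ of $v$ with probability
$1-\bigO(\ell^{2-\alpha}\log\ell)$.
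\end{enumerate}
\end{theorem}

The error term of Claim~2 in~\cite{BCPTZ} is larger, of order
$\ell^{-(\alpha-2)/2}$.

\begin{theorem}[Case $1<\alpha<2$]\label{thm:middle}
Fix $\alpha\in(1,2)$ and $\eps\in(0,1)$, and put $\Delta=1/\log_2(2/\alpha)$.
There is a constant $\overline p\in(1/2,1)$ with the following properties.
\begin{enumerate}
\item For $p>\overline p$, w.h.p.\ some set of at least $(1-\eps)n$ nodes
induces a connected subgraph of $G_p$ of diameter $\bigO(\log^{\Delta}n)$.
\item For $p<1/3$, w.h.p.\ every component of $G_p$ has $\bigO(\log n)$ nodes.
\end{enumerate}
\end{theorem}

The proof in~\cite{BCPTZ} gives the larger exponent
$1/\log_2(\alpha(3-\alpha)/2)$.

\begin{theorem}[Case $\alpha<1$]\label{thm:small}
Fix $\alpha\in(0,1)$. There is a constant $\overline p\in(1/2,1)$ with the
following properties.
\begin{enumerate}
\item For $p>\overline p$, w.h.p.\ some set of at least $n/20$ nodes induces a
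connected subgraph of $G_p$ of diameter $\bigO(\log n)$. Also, for every
constant $\beta>0$ and every fixed set $S$ of at least $\beta\log n$ nodes,
w.h.p.\ at least $n/20$ nodes are at distance $\bigO(\log n)$ from $S$ in
$G_p$.
\item For $p<1/3$, w.h.p.\ every component of $G_p$ has $\bigO(\log n)$ nodes.
\end{enumerate}
\end{theorem}

Like the original theorems, these assert only that $\overline p$ exists. We do
not optimize it, and for $\alpha<1$ our value is closer to $1$ than the one
that the proof in~\cite{BCPTZ} provides.

\subsection*{Technical contribution: an overview}

For $1<\alpha<2$, the proof in~\cite{BCPTZ} calls an interval good if it
contains a dense set of small diameter. At every scale it applies a Chernoff
bound to the number of good subintervals, conditions on the outcome, and
updates four quantities: a density, a failure probability, a diameter and a
lower bound on $p$. These are coupled. The next density depends on the current
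failure probability, and the chance of joining two subintervals depends on the
current density.

We keep the use of doubly exponential scales but remove this coupling. Let
$Z_D(I)$ be the number of nodes that must be deleted from an interval $I$ to
bring its diameter below $D$. Cut an interval of $N$ nodes into pieces $I_j$ of
length about $N^{\alpha/2}\log^2N$, and perform the deletions in each piece. If
a piece is left with fewer than $N^{\alpha/2}\log N$ nodes, we can afford to
delete these too. All other remainders are large enough to be pairwise
adjacent. This gives
\[
\Ex{Z_{2D}(I)}\le\sum_j\Ex{Z_D(I_j)}+\frac{3N}{\log N},
\]
with \emph{no hypothesis on what happens inside the pieces}. There are
therefore no good intervals to count, and no failure probabilities or
thresholds to pass between scales. The relative errors $3/\log N$ are bounded
by a geometric series, and a single use of Chebyshev's inequality finishes the
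proof.

For $\alpha<1$, the proof in~\cite{BCPTZ} imports two lemmas on breadth-first
visits from~\cite{BCDPTZ} and combines them with a restart procedure. We
analyze no random visit. After contracting short intervals, a union bound shows
that any two large sets are adjacent. A deterministic argument then produces a
large ball of logarithmic radius, and the claim about $S$ follows by symmetry.

For $\alpha>2$ we stay close to~\cite{BCPTZ} and contract intervals of constant
length. The contracted graph again has independent edges, so one lemma covers
both this regime and the claims for $p<1/3$.

\section{Related work}\label{sec:related}

We mention the closest results and the origin of the ideas we borrow. None of
these results is needed in our proofs.

\subsection*{Small-world graphs}

\paragraph{Power-law graphs.}
On the infinite line, Schulman~\cite{Sch} ruled out percolation for $\alpha>2$
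by showing that a given point has positive probability of being crossed by no
edge. We use this estimate in Lemma~\ref{lem:lgraph}. For $1<\alpha<2$, Newman
and Schulman~\cite{NS} obtained an infinite component by a multi-scale
argument. Duminil-Copin, Garban and Tassion~\cite{DGT} gave a short proof based
on overlapping good blocks, and Amit~\cite{Amit} recently gave one based on the
second moment method. These theorems concern connectivity and do not give
polylogarithmic distances.

Benjamini and Berger~\cite{BB} proved a polylogarithmic diameter bound when all
ring-edges are present. As in~\cite{BCPTZ}, the idea of doubling the diameter
from one scale to the next comes from their work. Biskup~\cite{Bis} identified
$\Delta$ as the exponent of typical distances in the infinite component. With
all nearest-neighbor edges present, Biskup and Lin~\cite{BL} showed that points
at distance $r$ are typically $\Theta(\log^\Delta r)$ hops apart, which is the
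order in Theorem~\ref{thm:middle}. Their proof also uses subadditivity along
doubly exponential scales, applied to distances. Crawford and Sly~\cite{CS}
proved a polylogarithmic bound on the diameter of the largest component in a
box, allowing nearest-neighbor edges to be missing. Their result covers all
percolating parameters, and its much longer proof starts from a theorem
of~\cite{Bis} on the size of that component.

The closest precedent we know for our merging step is Hutchcroft's
renormalization of the maximum cluster size, in his work on critical two-point
functions~\cite[Lemma~2.4]{Hut1}, \cite[Lemma~2.6]{Hut2}. He too selects a
largest cluster in each sub-block and joins the large ones by a union bound.
Here we account additively for all the nodes lost in such a step, while
controlling the diameter.

\paragraph{Uniform bridges.}
The exact percolation threshold of a cycle with Erd\H{o}s--R\'enyi bridges is
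determined in~\cite{BCDPTZ}. Theorem~\ref{thm:small} does not require that
precision, which is why a direct argument suffices.

\subsection*{Other classes of graphs}

The ball-growing procedure of Lemma~\ref{lem:ball} is due to
Awerbuch~\cite{Awe}. Cutting a connected graph into small connected parts
before adding random edges is a standard device; see Krivelevich, Reichman and
Samotij~\cite{KRS}. Aigner-Horev, Hefetz and
Krivelevich~\cite[Section~5.1]{AHK} use edge-distribution properties to find
large sets of logarithmic diameter in sparse random graphs, in the same spirit
as Section~\ref{sec:small}.

\section{Model and Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
An \emph{interval} is a set of consecutive nodes of the cycle, possibly all of
$V$. The \emph{diameter} of a set of nodes is that of the subgraph it induces,
in $G_p$ unless another graph is specified. It is infinite if this subgraph is
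disconnected, and zero for the empty set. Two disjoint sets are \emph{adjacent}
if an edge joins them.

\paragraph{Edge probabilities.}
The edges of $G_p$ are independent. A pair at ring-distance $d$ is an edge with
probability $\pi_d$, where $\pi_1=p$ and $\pi_d=p/(Cd^\alpha)$ for
$2\le d\le n/2$.

\begin{fact}\label{fact:prob}
Let $c=|1-\alpha|/4$ and $1\le d\le n/2$.
\begin{enumerate}
\item[(a)] The expected number of bridges of $G_p$ at a node is at most $p$.
\item[(b)] $\pi_d\le\min\{p,(2/d)^\alpha\}$.
\item[(c)] If $1<\alpha<2$ and $p\ge1/2$, then $\pi_d\ge c\,d^{-\alpha}$.
\item[(d)] If $\alpha<1$ and $p\ge1/2$, then $\pi_d\ge c/n$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (a) holds because at most two nodes lie at each ring-distance from a given
node. The other parts are clear for $d=1$, so let $d\ge2$. For (b), use
$C\ge2^{1-\alpha}$. For (c), use
$C\le2\int_1^\infty x^{-\alpha}dx=2/(\alpha-1)$. For (d), use
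$Cd^\alpha\le2(n/2)^\alpha\int_0^{n/2}x^{-\alpha}dx=n/(1-\alpha)$.
\end{proof}

If $A$ and $B$ are fixed disjoint sets, and the pairs between them are edges
independently with probability at least $q$ each, then
\begin{equation}\label{eq:noedge}
\Prc{A\text{ and }B\text{ are not adjacent}}\le(1-q)^{|A||B|}\le e^{-q|A||B|}.
\end{equation}

\paragraph{Small components.}
The following lemma is a general form of a count in~\cite[Section~5.1]{BCPTZ},
in which each bridge is charged twice.

\begin{lemma}\label{lem:sub}
Let $a,b\ge0$ be constants with $a+2b<1$. Let $H$ be a random graph with
independent edges on the nodes of a cycle of length between $3$ and $n$.
Suppose that each ring-edge is present with probability at most $a$, and that
the expected number of other edges (bridges) at each node is at most $b$. Then,
with probability at least $1-1/n$, every component of $H$ has $\bigO(\log n)$
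nodes.
\end{lemma}

\begin{proof}
Run a breadth-first search from a node $v$. Step $i$ takes a node from the
queue and tests the pairs joining it to undiscovered nodes; none of these has
been tested before. Let $Y_i$ be the number of bridges found in this step. Let
$X_i=1$ if the step tests a ring-edge and the first one it tests is present,
and let $X_i=0$ otherwise. Once the queue is empty, set $X_i=Y_i=0$.

A node can have a second ring-edge to test only if it is $v$ or was discovered
through a bridge. So the first $t$ steps discover at most
$1+\sum_{i\le t}(X_i+2Y_i)$ nodes other than $v$. If the component $\Gamma(v)$
of $v$ has more than $t$ nodes, they discover at least $t$ such nodes.

Given the earlier steps, the tests of step $i$ are independent. Hence, for
$\lambda>0$,
\[
\Ex{e^{\lambda(X_i+2Y_i)}\;\middle|\;\text{earlier steps}}
\le\exp\bigl(a(e^\lambda-1)+b(e^{2\lambda}-1)\bigr).
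\]
The exponent is $(a+2b)\lambda+\bigO(\lambda^2)$. Fix $\lambda\in(0,1)$ so small
that it equals $\lambda-\kappa$ with $\kappa>0$. By Markov's inequality,
\[
\Prc{|\Gamma(v)|>t}\le e^{-\lambda(t-1)}e^{(\lambda-\kappa)t}\le e^{1-\kappa t}.
\]
Take $t=\lceil3\kappa^{-1}\log n\rceil$ and sum over $v$.
\end{proof}

By Fact~\ref{fact:prob}(a), the lemma applies to $G_p$ with $a=b=p$ whenever
$p<1/3$. This proves Claim~2 of both Theorem~\ref{thm:middle} and
Theorem~\ref{thm:small}.

\section{The case $\alpha>2$}\label{sec:large}

We derive Theorem~\ref{thm:large} from two estimates on the \emph{$\ell$-graph}
of~\cite{BCPTZ}. For $n\ge3\ell$, partition $V$ into $\lfloor n/\ell\rfloor$
intervals, called \emph{blocks}, each with between $\ell$ and $2\ell$ nodes.
The $\ell$-graph has the blocks as nodes, and it joins two blocks if they are
adjacent in $G_p$. The blocks are cyclically ordered, so we may speak of its
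ring-edges and its bridges. Its edges are independent, since they depend on
disjoint sets of pairs.

\begin{lemma}\label{lem:lgraph}
Fix $\alpha>2$ and $p\in(0,1)$. There is $a\in(0,1)$, independent of $\ell$ and
$n$, such that each ring-edge of the $\ell$-graph is present with probability
at most $a$. The expected number of its bridges at any block is at most
$b_\ell=2^{\alpha+2}\ell^{2-\alpha}$.
\end{lemma}

\begin{proof}
Let $q_d=\min\{p,(2/d)^\alpha\}$, so that $\pi_d\le q_d$. At most $2d$ pairs at
ring-distance $d$ have exactly one node in a given block. Indeed, a shortest
arc joining such a pair uses one of the two ring-edges leaving the block, and
each ring-edge lies on $d$ arcs of length $d$. The block is therefore isolated
with probability at least
\[
1-a:=\prod_{d\ge1}(1-q_d)^{2d}.
\]
This product is positive because $q_d\le p<1$ and $\sum_d d\,q_d<\infty$.

Nodes in distinct, non-consecutive blocks are at ring-distance more than
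$\ell$. So the expected number of bridges at a block is at most
$2\ell\sum_{d>\ell}2(2/d)^\alpha\le b_\ell$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

For Claim~1, choose a constant $\ell$ with $a+2b_\ell<1$. By
Lemma~\ref{lem:sub}, w.h.p.\ every component of the $\ell$-graph has
$\bigO(\log n)$ blocks. Each component of $G_p$ is covered by the blocks of one
such component, and each block has at most $2\ell$ nodes.

For Claim~2, let $k=\lceil(\alpha-2)\log\ell/\log(1/a)\rceil$, and let $\ell$
be so large that $2(k+1)\le\ell$. We may assume $n>2\ell^2$, since otherwise
all ring-distances are at most $\ell^2$. Number the blocks cyclically, with $v$
in block $0$. Except with probability
\[
(2k+1)b_\ell+2a^k=\bigO(\ell^{2-\alpha}\log\ell),
\]
the $\ell$-graph has no bridge at any of the blocks $-k,\dots,k$, misses a
ring-edge between $-k$ and $0$, and misses one between $0$ and $k$. The
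component of $v$ is then confined to these blocks, which lie within
ring-distance $2\ell(k+1)\le\ell^2$ of $v$.\qed

\section{The case $1<\alpha<2$}\label{sec:middle}

It remains to prove Claim~1 of Theorem~\ref{thm:middle}. In this section
$\alpha\in(1,2)$ and $p\ge1/2$.

\begin{definition}[Deletion number]
For an interval $I$ and an integer $D\ge1$, let $Z_D(I)$ be the least number of
nodes whose deletion from $I$ leaves a set of diameter less than $D$.
\end{definition}

The variable $Z_D(I)$ lies between $0$ and $|I|$, is non-increasing in $D$, and
depends only on the pairs inside $I$. Put
\[
f(N)=N^{\alpha/2}\log^2N.
\]
The \emph{pieces} of an interval of $N$ nodes are obtained by cutting it into
consecutive intervals of $\lfloor f(N)\rfloor$ nodes, the last one possibly
shorter. For large $N$ there are at most $2N/f(N)$ pieces, because
$f(N)\to\infty$ and $f(N)=o(N)$.

The proof uses two lemmas. The first compares an interval with its pieces, and
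the second results from iterating the first.

\begin{lemma}\label{lem:merge}
There is $N^*=N^*(\alpha)$ such that the following holds for every integer
$D\ge1$ and every interval $I$ of $N\ge N^*$ nodes, with pieces $I_j$. With
probability at least $1-N^2e^{-c\log^2N}$,
\begin{equation}\label{eq:merge}
Z_{2D}(I)\le\sum_jZ_D(I_j)+\frac{2N}{\log N}.
\end{equation}
Moreover,
\begin{equation}\label{eq:mean}
\Ex{Z_{2D}(I)}\le\sum_j\Ex{Z_D(I_j)}+\frac{3N}{\log N}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:iterate}
For every $\eps\in(0,1)$ there are a constant $\overline p\in(1/2,1)$ and an
integer $D=\bigO(\log^\Delta n)$ such that, for $p>\overline p$, every interval
$I$ satisfies $\Ex{Z_D(I)}\le\eps|I|/2$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:merge}}

Reveal the pairs inside each piece, and choose sets $S_j\subseteq I_j$ of
diameter less than $D$ with $|I_j\setminus S_j|=Z_D(I_j)$. Discard every $S_j$
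with fewer than $T=N^{\alpha/2}\log N$ nodes. This deletes at most
$T\cdot2N/f(N)=2N/\log N$ further nodes.

The pairs between different pieces are still unrevealed, and by
Fact~\ref{fact:prob}(c) each is an edge with probability at least
$cN^{-\alpha}$. By~\eqref{eq:noedge} and a union bound, the remaining sets $S_j$
are pairwise adjacent except with probability
\[
N^2\exp(-cN^{-\alpha}T^2)=N^2e^{-c\log^2N}.
\]
When they are, their union has diameter at most $(D-1)+1+(D-1)<2D$, which
gives~\eqref{eq:merge}. For large $N$ the exceptional probability is at most
$1/\log N$. Since $Z_{2D}(I)\le N$ always, \eqref{eq:mean} follows.\qed

\subsection{Proof of Lemma~\ref{lem:iterate}}

Let $\rho=2/\alpha$ and $N_k=\exp(\rho^k+4k)$. Since $\log\rho<\rho-1<2-\alpha$,
for all large $k$ we have
\begin{equation}\label{eq:scales}
\log f(N_{k+1})=\rho^k+2(\alpha+\log\rho)k+\bigO(1)\le\log N_k.
\end{equation}
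Fix a constant $h\ge1$ such that \eqref{eq:scales} holds for $k\ge h$,
$N_h\ge N^*$, and $3\sum_{i\ge h}\rho^{-i}\le\eps/4$. Set $L=\lceil N_h\rceil$
and $\overline p=1-\eps/(4L)$. We show by induction on $k\ge h$ that every
interval $I$ with $|I|\le N_k$ satisfies
\begin{equation}\label{eq:induction}
\Ex{Z_{2^kL}(I)}\le\Bigl(\frac\eps4+3\sum_{i=h}^{k-1}\rho^{-i}\Bigr)|I|.
\end{equation}

For $k=h$, all ring-edges inside $I$ survive except with probability at most
$L(1-p)\le\eps/4$. When they do, $I$ has diameter less than $L$ and no deletion
is needed.

For the step from $k$ to $k+1$, we may assume $N_k<|I|\le N_{k+1}$, since for
shorter intervals monotonicity in $D$ suffices. As $f$ is increasing,
\eqref{eq:scales} shows that the pieces of $I$ have at most $N_k$ nodes, so
they satisfy~\eqref{eq:induction}. Now apply~\eqref{eq:mean}, whose last term
is at most $3\rho^{-k}|I|$. This completes the induction.

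Finally, take $k=\max\{h,\lceil\log_\rho\log n\rceil\}$ and
$D=2^kL=\bigO(\log^\Delta n)$. Then $N_k\ge n$, so \eqref{eq:induction} applies
to every interval, and its right-hand side is at most $\eps|I|/2$.\qed

\subsection{Proof of Theorem~\ref{thm:middle}}

Take $\overline p$ and $D$ from Lemma~\ref{lem:iterate}, and let the $I_j$ be
the pieces of $V$. The variables $Z_D(I_j)$ are independent. Their sum has mean
at most $\eps n/2$ and variance at most $\sum_j|I_j|^2\le nf(n)$. By
Chebyshev's inequality,
\[
\Prc{\sum_jZ_D(I_j)>\frac{3\eps n}{4}}\le\frac{16f(n)}{\eps^2n}
=\frac{16\log^2n}{\eps^2\,n^{1-\alpha/2}}.
\]
Together with~\eqref{eq:merge} for $I=V$, this shows that w.h.p.\
$Z_{2D}(V)\le3\eps n/4+2n/\log n\le\eps n$. In other words, some set of at
least $(1-\eps)n$ nodes has diameter less than $2D=\bigO(\log^\Delta n)$.\qed

\section{The case $\alpha<1$}\label{sec:small}

Claim~1 of Theorem~\ref{thm:small} rests on a deterministic lemma.

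\begin{lemma}\label{lem:ball}
Let $s>0$, and let $H$ be a graph with at least $5s$ and at most $m$ nodes, in
which any two disjoint sets of at least $s$ nodes each are adjacent. Then some
set of at least $s$ nodes has diameter at most $2\log_2m$ in $H$.
\end{lemma}

\begin{proof}
Pick a node, let $B_r$ be the ball of radius $r$ around it, and take the first
$r\ge0$ with $|B_{r+1}|\le2|B_r|$. Then $2^r\le|B_r|\le m$, so $B_r$ has
diameter at most $2\log_2m$. Record $B_r$, delete $B_{r+1}$, and repeat in the
remaining graph until it is empty. At all times, the union $A$ of the recorded
balls has no edge to the remaining graph, and at most $2|A|$ nodes have been
deleted. In particular, $|A|$ eventually reaches $s$.

Suppose that every recorded ball has fewer than $s$ nodes. At the first time
when $|A|\ge s$, we have $|A|<2s$. So more than $5s-4s=s$ nodes remain, and
none is adjacent to $A$. This contradicts the hypothesis.
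\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Let $L=\lceil400/c\rceil$, $\overline p=1-1/(16L)$ and $p>\overline p$. Take
$m=\lfloor n/L\rfloor$ disjoint intervals of exactly $L$ nodes, again called
blocks. They miss fewer than $L$ nodes, and $Lm\ge n/2$ for $n\ge L$. A block is
\emph{intact} if all its $L-1$ ring-edges survive.

By Fact~\ref{fact:prob}(d), we can delete further edges independently so that
each pair of nodes in different blocks is an edge with probability exactly
$c/n$. It suffices to prove the claim for this subgraph. Let $H$ be the graph
on the $m$ blocks that joins two blocks if they are both intact and are
adjacent. The distribution of $H$ is invariant under all permutations of the
blocks.

\paragraph{A large set of small diameter.}
Blocks fail to be intact independently, each with probability at most $1/16$.
So at least $m/2$ are intact, except with probability at most
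$2^m16^{-m/2}=2^{-m}$. Next, there are at most $3^m$ pairs of disjoint families
of blocks. By~\eqref{eq:noedge}, any two disjoint families of at least $m/10$
blocks each have adjacent unions, except with probability at most
\[
3^m\exp\Bigl(-\frac cn\Bigl(\frac{Lm}{10}\Bigr)^2\Bigr)
\le3^me^{-cLm/200}\le3^me^{-2m}\le2^{-m}.
\]
When both properties hold, apply Lemma~\ref{lem:ball} with $s=m/10$ to the
subgraph of $H$ induced by the intact blocks. It gives a family $W$ of at least
$m/10$ intact blocks with diameter at most $R=2\log_2m$ in $H$.

A path of length $r$ through intact blocks in $H$ yields a path of length less
than $(r+1)L$ in $G_p$ between any two nodes of its end blocks, using only
nodes of the blocks it visits. Hence the union of $W$ has diameter less than
$(R+1)L=\bigO(\log n)$. It has at least $Lm/10\ge n/20$ nodes.

\paragraph{Spreading from $S$.}
Let $U$ be the set of intact blocks that have at least $m/10$ blocks within
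distance $R$ in $H$. If $S$ meets a block of $U$, then, as above, at least
$n/20$ nodes are within distance $(R+1)L$ of $S$ in $G_p$.

Since $W\subseteq U$, we have $|U|\ge m/10$ with probability at least
$1-2^{1-m}$. By the permutation invariance of $H$, given $|U|=u$ the set $U$ is
a uniformly random set of $u$ blocks. It therefore avoids $t$ given blocks with
probability at most $(1-u/m)^t$. The set $S$ meets
$t\ge(\beta\log n)/L-1$ blocks, so
\[
\Prc{S\text{ meets no block of }U}\le2^{1-m}+e^{-t/10}
\le2^{1-m}+2n^{-\beta/(10L)}.
\]
This completes the proof.\qed

\end{document}
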